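\documentclass[11pt,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\code}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cg}{Cg}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Profinite algebras and congruence identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schneider and Zumbr\"agel showed that an affinely bounded topological algebra over a compact signature is profinite as soon as it is a Stone space. Affine boundedness makes certain graded algebras, built from the translation monoid, nilpotent. We show that it suffices for them to be locally nilpotent and to satisfy a polynomial identity, and that this weaker condition is also necessary.

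From this we deduce that no boundedness hypothesis at all is needed in a finitely generated variety of finite signature that satisfies a nontrivial congruence identity: all of its Stone topological algebras are profinite. This covers the congruence modular case, and so the varieties generated by finite quasigroups, loops and non-associative rings, where syntactic congruences need not be finitely determined. The range is exact. An idempotent Mal'cev condition forces this conclusion for finitely generated varieties if and only if it fails in semilattices.
\end{abstract}

\maketitle

\section{Introduction}

The underlying space of a profinite algebra is a \emph{Stone space}, that is, compact, Hausdorff and totally disconnected. For groups, rings, semigroups and distributive lattices the converse is classical (see \cite{Num57,Joh82}), and Johnstone \cite[VI.2.6]{Joh82} asked for which kinds of algebras it holds. A variety is called \emph{standard} if each of its Stone topological algebras is profinite.

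Two general sufficient conditions are known. Schneider and Zumbr\"agel \cite[Theorem~4.7]{SZ17} proved that affinely bounded Stone topological algebras over compact signatures are profinite. Clark, Davey, Freese and Jackson \cite{CDFJ04} proved that varieties with finitely determined syntactic congruences (FDSC) are standard. Both conditions bound, uniformly, the number of translations that one has to compose. Almeida, Goulet-Ouellet and Kl\'{\i}ma \cite{AGK23} relate the two approaches and give further topological characterizations of profiniteness, and Yang \cite{Yan26} recently treated residuated lattices. Finitely generated congruence distributive varieties of finite signature have FDSC \cite{Wan90,DJMM08} and are therefore standard. This method does not reach further, since Davey, Jackson, Mar\'oti and McKenzie \cite{DJMM08} found finitely generated congruence permutable varieties without FDSC. Moreover, Nurakunov and Stronkowski \cite{NS18} showed that it is undecidable whether a finite algebra generates a standard variety.

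In this paper we dispense with the uniform bound. We attach to each continuous function from a topological algebra to a prime field a graded associative algebra, which is nilpotent in the affinely bounded case. We prove that a Stone topological algebra over a compact signature is profinite if and only if these graded algebras are locally nilpotent and satisfy polynomial identities (Theorem~\ref{thm:weak}). This contains the theorem of Schneider and Zumbr\"agel. Our main result is that \emph{every finitely generated variety of finite signature that satisfies a nontrivial congruence identity is standard} (Theorem~\ref{thm:main}). To our knowledge this is new already for congruence permutable varieties. In terms of tame congruence theory \cite{HM88}, the hypothesis says that the types $\mathbf 1$ and $\mathbf 5$ are omitted. Conversely, any finite algebra admitting one of these types has a finite power which, with one more binary operation, generates a non-standard variety. Together these results determine exactly which identities on a reduct force a finite algebra to generate a standard variety (Theorem~\ref{thm:classification}). An individual variety admitting type $\mathbf 1$ or $\mathbf 5$ may still be standard, as semilattices show; by \cite{NS18} there is no effective way to sort out those cases.

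Several of our tools are adapted from other sources. The lexicographic argument in Lemma~\ref{lem:graded} follows Shirshov \cite{Shi57}. The passage to minimal ranges of idempotent polynomials, the iteration producing a Mal'cev term, and the prime power count in Proposition~\ref{prop:degree} are variants of arguments of Hobby and McKenzie \cite[Chapters~4 and~13]{HM88}. Lemma~\ref{lem:pgroup} uses the familiar polynomial coordinates on a nilpotent group. The construction in Proposition~\ref{prop:converse} is modelled on the algebra $\mathbf Q_\omega$, which goes back to McKenzie \cite{McK96} and is used as a non-profinite example in \cite{CDFJ04,NS18}.

The paper is arranged as follows. Section~\ref{sec:weak} introduces weak affine boundedness and relates it to profiniteness. Section~\ref{sec:retracts} shows that homomorphisms onto a prime field have bounded degree in the coordinates of a subpower. In Section~\ref{sec:meet} we prove that the obstruction to profiniteness is a locally solvable congruence. Section~\ref{sec:main} contains the main theorem and its converse. The examples in Section~\ref{sec:examples} show that the remaining hypotheses are needed, and Section~\ref{sec:applications} collects some consequences.

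\section{Weak affine boundedness}\label{sec:weak}

We use the setting of \cite{SZ17}. A \emph{continuous signature} is a sequence $\Omega=(\Omega_n)_{n\in\mathbb N}$ of topological spaces, and it is \emph{compact} if each $\Omega_n$ is. A \emph{topological $\Omega$-algebra} $\mathbf A$ is a space $A$ with continuous maps $\Omega_n\times A^n\to A$. Fixing a symbol in $\Omega_n$ and all but one of its arguments gives a \emph{translation of arity $n$}. The translations generate the monoid $M(\mathbf A)$. If $\mathbf A$ is \emph{affinely bounded} by $m$, then each member of $M(\mathbf A)$ is a composite of at most $m$ translations of arity at most $m$; we need no more than this about the notion.

We call $\mathbf A$ \emph{profinite} if it is compact and the continuous homomorphisms to finite discrete algebras separate its points. In a profinite algebra every open equivalence relation contains an open congruence \cite[Lemma~4.2]{SZ17}. The quotient of a compact algebra by a closed congruence is a Hausdorff topological algebra \cite[Lemma~4.3]{SZ17}.

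Let $p$ be a prime and let $\phi\colon A\to\F_p$ be continuous. Denote by $W_\phi$ the vector space spanned by the functions $\phi\circ f$ with $f\in M(\mathbf A)$. The monoid $M(\mathbf A)$ acts on $W_\phi$ from the right by composition, and the resulting operators span an associative algebra $R_\phi$. Given $m\in\mathbb N$, let $R^j\subseteq R_\phi$ be spanned by the composites of at most $j$ translations of arity at most $m$. We obtain a graded algebra
\[
G_{\phi,m}\defeq\bigoplus_{j\ge1}R^j/R^{j-1},
\]
which is generated by its component of degree one.

\begin{definition}\label{def:weak}
The function $\phi$ is \emph{weakly affinely bounded} if there is $m\in\mathbb N$ such that
\begin{enumerate}
\item[(i)] $R_\phi=\bigcup_j R^j$,
\item[(ii)] $G_{\phi,m}$ is locally nilpotent, and
\item[(iii)] $G_{\phi,m}$ satisfies a polynomial identity.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:weak}
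(1) If $R_\phi=R^j$ for some $m$ and $j$, then $G_{\phi,m}$ is nilpotent and $\phi$ is weakly affinely bounded. This applies to every $\phi$ if $\mathbf A$ is affinely bounded.

(2) Suppose that the signature is finite, and let $m$ be its largest arity. Then (i) holds. If $M(\mathbf A)$ is locally finite, then finitely many elements of $R^1$ generate a finite-dimensional algebra. This algebra lies in some $R^j$, and (ii) follows. Finally, any multilinear identity of $R_\phi$ passes to $G_{\phi,m}$.
\end{remark}

The use of conditions (ii) and (iii) lies in the following lemma.

\begin{lem}\label{lem:graded}
Let $G=\bigoplus_{j\ge1}G_j$ be a locally nilpotent graded algebra over a field, satisfying a polynomial identity. Let $V=\bigoplus_{j\ge0}V_j$ be a graded right $G$-module such that $V_0$ is spanned by one vector $v$, and $V_{j+1}=V_jG_1$ and $\dim V_j<\infty$ for all $j$. Then $V_j=0$ for some $j$.
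\end{lem}

\begin{proof}
The spaces $K_j\defeq\{y\in G_1\mid V_0y=\dots=V_{j-1}y=0\}$ decrease and have finite codimension in $K_0=G_1$. Choose $y_1,y_2,\ldots$ and $0=r_0\le r_1\le\dots$ such that the $y_l$ with $r_{j-1}<l\le r_j$ form a basis of $K_{j-1}$ modulo $K_j$. For a word $w=l_1\dots l_j$ of indices put $v_w\defeq vy_{l_1}\cdots y_{l_j}$. These vectors span $V_j$, and $v_w=0$ unless $l_i\le r_i$ for all $i$.

Call $w$ \emph{essential} if $v_w$ is not in the span of the $v_{w'}$ with $w'$ of the same length and lexicographically greater than $w$. There are finitely many essential words of length $j$, their vectors span $V_j$, and prefixes of essential words are essential. Assume that no $V_j$ vanishes. By K\"onig's lemma there is an infinite word all of whose finite prefixes are essential. As $G$ is locally nilpotent, this word contains infinitely many different letters.

By linearization, $G$ satisfies an identity $x_1\cdots x_N=\sum_{\sigma\ne\mathrm{id}}c_\sigma x_{\sigma(1)}\cdots x_{\sigma(N)}$. Our infinite word has a prefix $w=w_0w_1\dots w_N$ such that the first letters of the nonempty words $w_1,\dots,w_N$ increase strictly. The identity expresses $v_w$ through the words $w_0w_{\sigma(1)}\dots w_{\sigma(N)}$ with $\sigma\ne\mathrm{id}$. All of these are greater than $w$, a contradiction.
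\end{proof}

\begin{prop}\label{prop:open}
Let $\Omega$ be compact, let $\mathbf A$ be a compact topological $\Omega$-algebra, and let $\phi\colon A\to\F_p$ be weakly affinely bounded. Then $\phi$ is constant on the classes of an open congruence.
\end{prop}

\begin{proof}
Let $w\colon A\to\F_p$ be continuous and let $f$ be a translation of arity $n$. As $A$ is compact, $w\circ f$ depends in a locally constant manner on the parameters of $f$. These range over the compact space $\Omega_n\times A^{n-1}$, so only finitely many functions $w\circ f$ arise. By induction, each space $W^j\defeq\phi R^j$ is finite.

Apply Lemma~\ref{lem:graded} to the $G_{\phi,m}$-module $\bigoplus_j W^j/W^{j-1}$, where $W^{-1}\defeq0$. We get $W^j=W^{j-1}$ for some $j$, so $W_\phi=W^j$ by (i). Thus $W_\phi$ is a finite set of continuous functions that is closed under composition with translations. The intersection of their kernels is the required congruence.
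\end{proof}

\begin{thm}\label{thm:weak}
For a topological algebra $\mathbf A$ over a compact signature, the following are equivalent:
\begin{enumerate}
\item $\mathbf A$ is profinite.
\item $A$ is a Stone space, and every continuous function from $A$ to a finite prime field is weakly affinely bounded.
\item $A$ is compact, and the weakly affinely bounded functions separate its points.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Longrightarrow$(2). Every continuous $\phi\colon A\to\F_p$ factors through a finite quotient algebra. Hence $R_\phi$ is finite, and Remark~\ref{rem:weak}(1) applies. The implication (2)$\Longrightarrow$(3) is clear, and (3)$\Longrightarrow$(1) follows from Proposition~\ref{prop:open}.
\end{proof}

By Remark~\ref{rem:weak}(1), the main theorem of \cite{SZ17} is a special case of Theorem~\ref{thm:weak}.

\section{Mal'cev retracts}\label{sec:retracts}

Throughout this section, algebras have a single operation $d$, which is ternary and idempotent. A ternary operation $m$ is \emph{Mal'cev} if $m(x,y,y)=x=m(y,y,x)$. We regard $\F_p$ as an algebra with $d(x,y,z)=x-y+z$. We write $\Cg(u,v)$ for the congruence generated by $(u,v)$, and $\V(\mathbf F)$ for the variety generated by $\mathbf F$.

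We recall some standard properties of an algebra with a Mal'cev term (see \cite{FM87}). Its congruence lattice is modular, and its reflexive compatible relations are congruences. The congruence $\Cg(u,v)$ consists of the pairs $(g(u),g(v))$ with $g$ a unary polynomial. The commutator distributes over joins and lies below the meet. If $d$ itself is Mal'cev, then $\gamma'\defeq[\gamma,\gamma]$ is generated by the pairs
\begin{equation}\label{eq:comm}
\bigl(d(t(\bar a,\bar c),t(\bar a,\bar e),t(\bar b,\bar e)),\;t(\bar b,\bar c)\bigr),
\end{equation}
where $t$ is a term, $\bar a\mathrel\gamma\bar b$ and $\bar c\mathrel\gamma\bar e$. If moreover the algebra is abelian, then $d(x,y,z)=x-y+z$ for an abelian group structure. The \emph{derived series} starts with the total relation $\gamma_0$ and continues with $\gamma_{j+1}\defeq\gamma_j'$.

\begin{lem}\label{lem:retract}
Let $h\colon(C,d)\to(D,d)$ be a surjective homomorphism, where $C$ is finite and $d$ is Mal'cev on $D$. Among the idempotent unary polynomials $e$ of $(C,d)$ with $h\circ e=h$, choose one whose range $U$ is minimal. Put $\mathbf U\defeq(U,e\circ d)$. Then:
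\begin{enumerate}
\item $h$ maps $\mathbf U$ homomorphically onto $(D,d)$, and congruences of $(C,d)$ restrict to congruences of $\mathbf U$.
\item Each unary polynomial $g$ of $\mathbf U$ with $h\circ g=h|_U$ is a permutation.
\item $\mathbf U$ has a Mal'cev term.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) is immediate. In (2), the map $g\circ e$ is a polynomial of $(C,d)$ that preserves $h$ and has range in $U$. By minimality its idempotent power has range $U$, so $g$ is surjective.

For (3), put $q\defeq e\circ d$. By (2), the maps $\lambda_y(x)\defeq q(x,y,y)$ and $\mu_y(x)\defeq q(y,y,x)$ are permutations of $U$ for each $y\in U$, and they fix $y$. With $N\defeq|U|!$, the term operation $m(x,y,z)\defeq q(\lambda_y^{N-1}(x),y,\mu_y^{N-1}(z))$ is Mal'cev.
\end{proof}

\begin{lem}\label{lem:length}
Let $|F|=n$, and let $(D,d)\in\V(F,d)$ be a finite solvable algebra on which $d$ is Mal'cev. Then $\gamma_n=\Delta_D$.
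\end{lem}

\begin{proof}
Write $(D,d)$ as the image of a subalgebra of a finite power $(F,d)^J$ under a homomorphism $h$, and take $\mathbf U$ from Lemma~\ref{lem:retract}. The coordinate projections give congruences $\kappa_i$ ($i\in J$) of $\mathbf U$ of index at most $n$, with trivial intersection. Choose chains $\kappa_i=\beta_{i,0}\le\dots\le\beta_{i,n}=U^2$ in which each step is a cover or an equality, and put $\beta_j\defeq\bigcap_i\beta_{i,j}$.

We have $\beta_{j-1}=\bigcap_i(\beta_j\cap\beta_{i,j-1})$. By modularity, each $\beta_j\cap\beta_{i,j-1}$ equals $\beta_j$ or is covered by it. So the interval $[\beta_{j-1},\beta_j]$ is a finite modular lattice whose coatoms meet to its bottom element. Hence $\beta_j$ is a join of covers of $\beta_{j-1}$.

Let $\delta\defeq\ker h|_U$. Then $\beta_j\vee\delta$ is a join of covers of $\beta_{j-1}\vee\delta$. Modulo $\beta_{j-1}\vee\delta$, these covers are abelian because $D$ is solvable, and distinct ones have trivial commutator. Thus $\beta_j\vee\delta$ is abelian over $\beta_{j-1}\vee\delta$ for $1\le j\le n$, and the claim follows.
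\end{proof}

\begin{prop}\label{prop:character}
Let $F$ be finite, and let $(Z,d)\in\V(F,d)$ be a compact Hausdorff topological algebra with more than one element. Suppose that $d$ is Mal'cev on $Z$ and that all finite subalgebras are solvable. Then there is a continuous homomorphism from $(Z,d)$ onto $\F_p$ for some prime $p$.
\end{prop}

\begin{proof}
The algebra is locally finite, so Lemma~\ref{lem:length} and \eqref{eq:comm} give $\gamma_n=\Delta_Z$ for $n=|F|$. The closure $\overline\gamma$ of a congruence $\gamma$ is reflexive and compatible, hence a congruence. By \eqref{eq:comm} and continuity, $(\overline\gamma)'\subseteq\overline{\gamma'}$. If $\gamma_1$ were dense in $Z^2$, then by induction every $\gamma_j$ would be dense. This is impossible for $\gamma_n=\Delta_Z$.

Therefore $Z/\overline{\gamma_1}$ is a nontrivial compact Hausdorff abelian group on which $d(x,y,z)=x-y+z$. Its exponent is finite, because two-generated algebras in $\V(F,d)$ have bounded size. A nontrivial continuous character therefore has a finite cyclic image, and this image maps onto some $\F_p$.
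\end{proof}

Next we study such homomorphisms in coordinates. Let $C$ be a finite set with a finite family of equivalence relations $\kappa_i$ ($i\in J$), each of index at most $n$, whose intersection is trivial. A function $C\to\F_p$ has \emph{degree at most $k$} if it is a sum of functions each of which is constant on the classes of an intersection of at most $k$ of the $\kappa_i$. The degree of a product is at most the sum of the degrees. It is essential that the following bounds do not depend on $J$.

\begin{lem}\label{lem:pgroup}
Let a finite $p$-group $P$ act transitively on $C$, preserving each $\kappa_i$. Let $\phi\colon C\to\F_p$ be such that $\phi\circ g-\phi$ is a constant $\chi(g)$ for every $g\in P$. Then $\phi$ has degree at most $n^n$.
\end{lem}

\begin{proof}
Fix $o\in C$. The stabilizer of the $\kappa_i$-class of $o$ has index at most $n$ in the $p$-group $P$. So it is the last term of a chain $P=H_{i,0}\ge\dots\ge H_{i,n}$ in which $H_{i,j}$ is the kernel of a possibly trivial homomorphism $\lambda_{i,j}\colon H_{i,j-1}\to\F_p$. Put $H_j\defeq\bigcap_iH_{i,j}$. Then $H_n$ is the stabilizer of $o$, and $(\lambda_{i,j})_{i\in J}$ embeds $H_{j-1}/H_j$ into $\F_p^J$. Choose elements $g_{j,1},g_{j,2},\ldots\in H_{j-1}$ representing a basis of this quotient. Each $x\in C$ can be written uniquely as
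\[
x=w_1\cdots w_no,\qquad w_j=\prod\nolimits_l g_{j,l}^{\tau_{j,l}(x)},\qquad 0\le\tau_{j,l}(x)<p.
\]
We regard the $\tau_{j,l}$ as functions to $\F_p$. Since $\phi=\phi(o)+\sum\chi(g_{j,l})\tau_{j,l}$, it suffices to show, by induction on $j$, that $\tau_{j,l}$ has degree at most $n^{j-1}$.

Define $f_{i,j}(cho)\defeq\lambda_{i,j}(h)$ for $h\in H_{i,j-1}$ and $c$ in a fixed left transversal of $H_{i,j-1}$ in $P$. As $H_{i,n}\le H_{i,j}$, this is a well-defined function on $C$, constant on $\kappa_i$-classes. It satisfies $f_{i,j}(gho)=f_{i,j}(go)+\lambda_{i,j}(h)$ for all $g\in P$ and $h\in H_{i,j-1}$. Consequently,
\[
\sum\nolimits_l\lambda_{i,j}(g_{j,l})\,\tau_{j,l}(x)=f_{i,j}(x)-f_{i,j}(w_1\cdots w_{j-1}o)\qquad(i\in J).
\]
The matrix $(\lambda_{i,j}(g_{j,l}))_{i,l}$ has independent columns, so each $\tau_{j,l}$ is a linear combination of the right-hand sides.

The function $f_{i,j}$ has degree at most one. To treat the other term, expand $g^\tau=\sum_{a<p}\binom\tau a(g-1)^a$ in the group algebra. Any product of $n$ elements of the form $g-1$ annihilates the permutation module $\F_p[C/\kappa_i]$, since $P$ is a $p$-group and the module has dimension at most $n$. Hence $f_{i,j}(w_1\cdots w_{j-1}o)$ is a polynomial of total degree less than $n$ in the $\tau_{j',l}$ with $j'<j$. This completes the induction.
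\end{proof}

\begin{prop}\label{prop:degree}
Suppose that the $\kappa_i$ are congruences of $(C,d)$. Then every homomorphism $\phi\colon(C,d)\to\F_p$ has degree at most $n^n$.
\end{prop}

\begin{proof}
We may assume that $\phi$ is not constant, so it is surjective. Apply Lemma~\ref{lem:retract} with $h=\phi$ to obtain $e$, $\mathbf U$ and a Mal'cev term $m$. Since $\phi=\phi\circ e$ and $e$ preserves each $\kappa_i$, it is enough to bound the degree of $\phi|_U$.

On $U$ we have $\phi(m(x,y,z))=\phi(x)-\phi(y)+\phi(z)$. For each unary polynomial $g$ of $\mathbf U$ there is a unique $a(g)\in\F_p$ such that $\phi\circ g-a(g)\phi$ is constant. We note two facts.
\begin{enumerate}
\item[(a)] If $a(g)\ne0$, then $g$ is a permutation. Indeed, some power of $g$ preserves $\phi$, and Lemma~\ref{lem:retract}(2) applies.
\item[(b)] If $a(g)=0$, then the idempotent power $g'$ of $g$ is constant. Indeed, for $o\in U$ the polynomial $x\mapsto m(x,g'(x),o)$ is injective by (a), and it is constant on the range of $g'$.
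\end{enumerate}
By (a), the maps $x\mapsto m(x,b,c)$ with $b,c\in U$ generate a permutation group $H$ on $U$. It is transitive, it preserves all congruences, and its elements change $\phi$ by constants.

We claim that $|U|$ is a power of $p$. Let $\alpha$ cover $\delta$ in the congruence lattice of $\mathbf U$, and let the polynomials of $\mathbf U$ act on $U/\delta$. Fix distinct $u,v\in U/\delta$ that are related by $\alpha/\delta$. If $g(u)\ne g(v)$, then this pair generates $\alpha/\delta$, so some polynomial $g'\circ g$ fixes both $u$ and $v$. By (b) this forces $a(g)\ne0$. Together with (a), we see that $g(u)=g(v)$ if and only if $a(g)=0$.

The $\alpha/\delta$-class of $u$ is $\{g(v)\mid g(u)=u\}$. If $g_1$ and $g_2$ fix $u$, then so does $g(x)\defeq m(g_1(x),g_2(x),u_0)$, where $u_0\in U$ represents $u$. Here $a(g)=a(g_1)-a(g_2)$. Since $m(\cdot,g_2(v),u)$ is injective and maps $g_2(v)$ to $u$, we get
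\[
g_1(v)=g_2(v)\iff g(v)=u\iff a(g_1)=a(g_2).
\]
The values $a(g)$ with $g(u)=u$ form an additive group containing $1$. So the class of $u$ has exactly $p$ elements. By transitivity of $H$, every $\alpha$-class consists of $p$ classes of $\delta$. Running through a maximal chain of congruences proves the claim.

A Sylow $p$-subgroup of a transitive group of $p$-power degree is transitive. Applying Lemma~\ref{lem:pgroup} to a Sylow $p$-subgroup of $H$ finishes the proof.
\end{proof}

\section{Meet operations}\label{sec:meet}

In this section $\mathbf F$ is a finite algebra of finite signature, and $\V=\V(\mathbf F)$ \emph{satisfies a nontrivial congruence identity}. This means that some lattice identity which fails in some lattice holds in the congruence lattices of all members of $\V$. For a locally finite variety this is equivalent to each of the following \cite[Theorem~9.8]{HM88}, \cite{Kea99}: no finite member has a prime congruence quotient of type $\mathbf 1$ or $\mathbf 5$; the variety satisfies an idempotent Mal'cev condition that fails in semilattices.

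A congruence $\beta$ is \emph{solvable over} $\alpha\le\beta$ if the two are joined by a finite chain of congruences, each abelian over its predecessor. It is \emph{solvable} if it is solvable over the equality relation. In a finite algebra, joins of solvable congruences are solvable \cite[Chapter~7]{HM88}. The hypothesis on $\V$ enters only through two results of Hobby and McKenzie.
\begin{enumerate}
\item[(H1)] If $\alpha,\gamma_1,\gamma_2$ are congruences of a finite member of $\V$ and $\alpha\vee\gamma_1=\alpha\vee\gamma_2$, then $\alpha\vee\gamma_1$ is solvable over $\alpha\vee(\gamma_1\cap\gamma_2)$. This is join semidistributivity modulo solvability \cite[Theorems~7.7 and~9.8]{HM88}.
\item[(H2)] There is an idempotent ternary term $d$ that is Mal'cev on each class of each solvable congruence of each finite member of $\V$ \cite[Theorem~7.12]{HM88}.
\end{enumerate}

\begin{definition}
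Let $s,t$ be terms in variables $x_1,y_1,x_2,y_2,\bar w$ such that $s\approx t$ holds in $\V$ after identifying $x_1$ with $y_1$, and also after identifying $x_2$ with $y_2$. For $\mathbf C\in\V$ and a tuple $\bar c$ in $C$, the binary operation on $C^2$ given by
\[
(a_1,b_1)*(a_2,b_2)\defeq\bigl(s(a_1,b_1,a_2,b_2,\bar c),\,t(a_1,b_1,a_2,b_2,\bar c)\bigr)
\]
is called a \emph{meet operation} of $\mathbf C$ with parameters $\bar c$.
\end{definition}

A congruence that contains $z$ or $z'$ also contains $z*z'$. If $*$ and $*'$ are meet operations, then so is $(z,z')\mapsto(z*z')*'(z*z')$.

\begin{lem}\label{lem:fixed}
Every non-solvable congruence of a finite algebra $\mathbf C\in\V$ contains a pair $z\notin\Delta_C$ such that $z*z=z$ for some meet operation $*$.
\end{lem}

\begin{proof}
Call $z=(a,b)$ non-solvable if $\Cg(a,b)$ is. The given congruence contains such a pair. We show that for non-solvable $z$ some $z*z$ is non-solvable.

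Let $\mathbf D$ be the finite free algebra of $\V$ on $x_1,y_1,x_2,y_2$ and $w_c$ ($c\in C$). Define a surjective homomorphism $h\colon\mathbf D\to\mathbf C$ by $x_i\mapsto a$, $y_i\mapsto b$ and $w_c\mapsto c$. Put $\alpha\defeq\ker h$ and $\gamma_i\defeq\Cg(x_i,y_i)$. Both $\alpha\vee\gamma_1$ and $\alpha\vee\gamma_2$ equal the preimage of $\Cg(a,b)$. Each pair in $\gamma_1\cap\gamma_2$ defines a meet operation $*$ and is mapped by $h$ to $z*z$. By (H1), $\Cg(a,b)$ is solvable over the join of the congruences generated by these pairs $z*z$. So they cannot all be solvable.

Iterating, we obtain non-solvable pairs $z_{j+1}=z_j*_jz_j$ in the given congruence. Some pair recurs, and composing the meet operations along the cycle proves the lemma.
\end{proof}

Now let $\mathbf A\in\V$ be a Stone topological algebra. Let $\mathbf S$ be the free algebra of $\V$ on the set $A$; it embeds into a power of $\mathbf F$. Let $\xi$ range over the congruences of finite index of $\mathbf S$, and let $\mathbf B$ be the closure of the image of the natural embedding
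\[
\mathbf S\longrightarrow\mathbf A\times\prod\nolimits_\xi\mathbf S/\xi .
\]
Then $\mathbf B\in\V$ is a Stone topological algebra that maps continuously onto $\mathbf A$, and we view $\mathbf S$ as a dense subalgebra of it. Write $\hat\xi$ for the kernel of the projection $\mathbf B\to\mathbf S/\xi$. These open congruences form a downward directed family, and we put $\rho\defeq\bigcap_\xi\hat\xi$.

\begin{prop}\label{prop:solvable}
The restriction of $\rho$ to any finite subalgebra of $\mathbf B$ is solvable.
\end{prop}

\begin{proof}
Otherwise Lemma~\ref{lem:fixed} yields $z=(a,b)\in\rho$ with $a\ne b$, and a meet operation of $\mathbf B$, with terms $s,t$ and parameters $\bar c$, such that $z*z=z$. Choose an open equivalence relation $\theta$ on $B$ with $(a,b)\notin\theta$, and extend it componentwise to $B^2$.

The substitution $(x_1,y_1)\mapsto(s,t)$ is an endomorphism of the finite free algebra on $x_1,y_1,x_2,y_2,\bar w$, so its $N$-th power is idempotent for some $N\ge1$. For $u\in B^2$ and a tuple $\bar c'$, let $E_{u,\bar c'}\colon B^2\to B^2$ be the $N$-th iterate of $y\mapsto y*u$, computed with parameters $\bar c'$. This map is idempotent, $E_{u,\bar c'}(y)$ is jointly continuous in $(u,\bar c',y)$, and $E_{z,\bar c}(z)=z$. As $B^2$ is compact, there are neighbourhoods $Q$ of $z$ and $Q'$ of $\bar c$ such that
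\[
E_{u,\bar c'}(u)\mathrel\theta z\qquad\text{and}\qquad E_{u,\bar c'}E_{u',\bar c'}(y)\mathrel\theta E_{z,\bar c}E_{z,\bar c}(y)
\]
for all $u,u'\in Q$, $\bar c'\in Q'$ and $y\in B^2$. Fix $\bar c'\in Q'$ with entries in $S$, and write $E_u$ for $E_{u,\bar c'}$. Comparing with the case $u'=u$, we find
\begin{equation}\label{eq:idem}
E_uE_{u'}(y)\mathrel\theta E_u(y)\qquad(u,u'\in Q,\ y\in B^2).
\end{equation}

The homomorphisms $\pi\colon\mathbf S\to\mathbf F$ form the compact space $F^A$, in which $\{\pi\mid u\in\ker\pi\}$ is open for each $u\in S^2$. For $\xi=\ker\pi$, the set $\hat\xi\cap Q$ is a neighbourhood of $z$, so it contains a pair in $S^2$, and this pair lies in $\ker\pi$. By compactness there are $u_1,\dots,u_k\in Q\cap S^2$ such that the kernel of every $\pi$ contains one of them. Define pairs in $S^2$ by
\[
z_0\defeq E_{u_1}(u_1),\qquad z_j\defeq E_{u_1}E_{u_j}(z_{j-1})\quad(1\le j\le k).
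\]
Each $z_{j-1}$ is fixed by $E_{u_1}$, so \eqref{eq:idem} gives $z_j\mathrel\theta z_{j-1}$. Hence $z_k\mathrel\theta z$, and the two components of $z_k$ are different. On the other hand, a congruence of $\mathbf S$ containing $u_j$ contains $z_j,\dots,z_k$. So $z_k$ lies in the kernel of every $\pi$. This is a contradiction, because these homomorphisms separate the points of $S$.
\end{proof}

\section{Profinite topological algebras}\label{sec:main}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\mathbf F$ be a finite algebra of finite signature such that $\V(\mathbf F)$ satisfies a nontrivial congruence identity. For a topological algebra $\mathbf A$ in $\V(\mathbf F)$, the following are equivalent:
\begin{enumerate}
\item $\mathbf A$ is profinite.
\item $A$ is a Stone space.
\end{enumerate}
\end{thm}

\begin{proof}
Only (2)$\Longrightarrow$(1) needs proof. Let $n\defeq|F|$, and take $d$, $\mathbf S$, $\mathbf B$ and $\rho$ as in Section~\ref{sec:meet}. If $\rho=\Delta_B$, then $\mathbf B$ is profinite. So is $\mathbf A$ in this case, because a Stone quotient of a profinite algebra is profinite (\cite[Theorem~4.3]{Geh16}; see also \cite[Section~4]{AGK23}). Assume, then, that $\rho$ has a class $Z$ with more than one element.

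The set $Z$ is closed, and $(Z,d)$ belongs to $\V(F,d)$. By Proposition~\ref{prop:solvable} and (H2), $d$ is Mal'cev on $Z$. The finite subalgebras of $(Z,d)$ are solvable, since each lies in a class of a solvable congruence of a finite subalgebra of $\mathbf B$. Proposition~\ref{prop:character} provides a continuous homomorphism from $(Z,d)$ onto some $\F_p$. Extend it to a continuous function $\phi\colon B\to\F_p$. The equation
\[
\phi(d(x,y,z))=\phi(x)-\phi(y)+\phi(z)
\]
holds on an open set containing $Z^3$. Now $Z$ is the directed intersection of the clopen $\hat\xi$-classes containing it. By compactness, the equation holds on $O^3$ for one such class $O$, belonging to $\xi$, say. Redefine $\phi$ to be $0$ outside $O$. It remains continuous, and it is not constant on $Z$.

We show that $\phi$ is weakly affinely bounded. The monoid $M(\mathbf B)$ is locally finite, because $\V(\mathbf F)$ is. By Remark~\ref{rem:weak}(2), it suffices to find a multilinear identity of $R_\phi$. Put $r\defeq|S/\xi|\cdot n^{n^n}$ and $N\defeq r^2+1$. We claim that
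\begin{equation}\label{eq:standard}
\sum_{\sigma\in\mathrm{Sym}(N)}\sgn(\sigma)\,\phi\bigl(f_0f_{\sigma(1)}\cdots f_{\sigma(N)}(x)\bigr)=0
\end{equation}
for all $f_0,\dots,f_N\in M(\mathbf B)$ and $x\in B$.

By density and continuity, we may assume that $x$ and all parameters of the $f_j$ lie in a finite subalgebra $\mathbf C$ of $\mathbf S$. It embeds into a finite power of $\mathbf F$; let $\kappa_i$ be the kernels of the projections. Apply Proposition~\ref{prop:degree} to $(C\cap O,d)$, and extend the resulting summands by $0$. This shows that $\phi|_C$ is a sum of functions each of which is constant on the classes of some congruence $\kappa$ of $\mathbf C$ of index at most $r$. For any such $\kappa$, the functions that are constant on $\kappa$-classes form a space of dimension at most $r$, on which the $f_j$ act. Its endomorphism algebra has dimension less than $N$, so every alternating $N$-linear map vanishes on it. Hence \eqref{eq:standard} holds for each summand of $\phi|_C$, and therefore for $\phi$. Thus $R_\phi$ satisfies the standard identity of degree $N$.

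By Proposition~\ref{prop:open}, $\phi$ is constant on the classes of an open congruence of $\mathbf B$. Its restriction $\zeta$ to $\mathbf S$ has finite index, and $\phi|_S$ factors through $\mathbf S/\zeta$. By density, $\phi$ factors through the projection $\mathbf B\to\mathbf S/\zeta$. Since $\rho\subseteq\hat\zeta$, it follows that $\phi$ is constant on $Z$, a contradiction.
\end{proof}

We turn to the converse.

\begin{prop}\label{prop:converse}
Let $\mathbf C$ be a finite algebra with a prime congruence quotient of type $\mathbf 1$ or $\mathbf 5$. Then some finite algebra in $\V(\mathbf C)$ can be expanded by one binary operation so that it generates a non-standard variety.
\end{prop}

\begin{proof}
Passing to a quotient, we may assume that a minimal congruence $\alpha$ has type $\mathbf 1$ or $\mathbf 5$. We use the basic structure of minimal sets \cite[Chapters~2 and~4]{HM88}. There are an idempotent unary polynomial $e$ and a class $T$ of $\alpha|_{e(C)}$ with at least two elements, such that the algebra induced on $T$ is essentially unary or is polynomially equivalent to a two-element meet semilattice. Pick distinct $0,1\in T$, with $0<1$ in the second case. Put $\epsilon(x)\defeq1$ if $e(x)=1$, and $\epsilon(x)\defeq0$ otherwise.

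Let $g$ be a $k$-ary term. If $e\circ g$ takes the value $1$ on $\{0,1\}^k$, then it maps $T^k$ into $T$ and is an operation of the induced algebra. Hence:
\begin{enumerate}
\item[($\dagger$)] on $\{0,1\}^k$, the function $\epsilon\circ g$ is identically $0$, or takes the value $1$ at $\bar0$, or is the conjunction of a nonempty set of variables.
\end{enumerate}

Let $\Lambda\defeq\{a,b,u,v,w,\bot\}$, with products $au=a$, $av=b$, $bw=b$, and all other products equal to $\bot$. In $\Lambda^{\mathbb N}$ consider
\[
x_k\defeq a^kbbb\ldots\qquad\text{and}\qquad y_k\defeq u^kvwww\ldots\qquad(k\in\mathbb N).
\]
Let $K$ be the set of these sequences, and let $\Gamma$ consist of $K$ and all sequences with an entry $\bot$. Then $\Gamma$ is closed under products, and the only products lying in $K$ are $x_{k+1}y_k=x_k$.

For $\lambda\ne\bot$, let $\code\lambda\in C^\Lambda$ have entry $1$ at $\lambda$ and $0$ elsewhere, and let $\code\bot$ be constantly $0$. For $z\in C^\Lambda$, put $D(z)\defeq\lambda$ if $\epsilon\circ z=\code\lambda$, and $D(z)\defeq\bot$ if there is no such $\lambda$. Let $\mathbf F$ be $\mathbf C^\Lambda$ with the new operation $z\cdot z'\defeq\code{D(z)D(z')}$. We apply $\code\cdot$ and $D$ to sequences entrywise.

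Let $S\subseteq F^{\mathbb N}$ be generated by the $\code\gamma$ with $\gamma\in\Gamma$ under the old operations, and let $z=g(\code{\gamma_1},\dots,\code{\gamma_k})\in S$. In the first two cases of ($\dagger$), $D(z)$ is constantly $\bot$; in the second case, look at the coordinate $\bot$ of $C^\Lambda$. In the third case, $D(z)$ is the common value of the $\gamma_l$ occurring in the conjunction if they all agree, and has an entry $\bot$ otherwise. So $D(z)\in\Gamma$, and $S$ is a subalgebra of $\mathbf F^{\mathbb N}$. Moreover, for $\kappa\in K$,
\[
D(z)=\kappa\iff\epsilon(g(\bar0))=0\ \text{ and }\ \epsilon(g(\bar\delta_\kappa))=1,
\]
where $\bar\delta_\kappa$ has entry $1$ at the positions $l$ with $\gamma_l=\kappa$ and $0$ elsewhere.

Fix one such representation for every $z\in S$, the trivial one for the generators, and put $c_\kappa(z)\defeq(g(\bar0),g(\bar\delta_\kappa))\in C^2$. For a term $t$ in the old operations, the truth of $D(t(z_1,\dots,z_s))=\kappa$ depends only on $c_\kappa(z_1),\dots,c_\kappa(z_s)$. Let $\sigma_\kappa$ be the largest congruence for the old operations that saturates $\{z\mid D(z)=\kappa\}$. It follows that $\ker c_\kappa\subseteq\sigma_\kappa$. Thus $\sigma_\kappa$ has finite index, and it relates all generators other than $\code\kappa$.

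Put $\theta_k\defeq\bigcap_{j\le k}(\sigma_{x_j}\cap\sigma_{y_j})$. A product $z\cdot z'$ is a generator, and its $\theta_k$-class is determined by which of $\code{x_0},\dots,\code{x_k}$ it equals, if any. This in turn is determined by the $\theta_{k+1}$-classes of $z$ and $z'$. Hence all operations extend continuously to the Stone space $A\defeq\varprojlim S/\theta_k$. The image of $S$ is dense, so $\mathbf A\in\V(\mathbf F)$.

In $A$, the elements $\code{x_k}$ converge to $o\defeq\code{\bot\bot\ldots}$, and $\code{x_0}\ne o$. An open congruence relates $o$ to some $\code{x_k}$. Multiplying on the right by $\code{y_{k-1}},\dots,\code{y_0}$ in turn shows that it relates $o$ to $\code{x_0}$. So $\mathbf A$ is not profinite.
\end{proof}

\begin{thm}\label{thm:classification}
For a variety $\mathcal W$ of finite signature, the following are equivalent:
\begin{enumerate}
\item Every finite algebra of finite signature that has a reduct in $\mathcal W$ generates a standard variety.
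\item No finite member of $\mathcal W$ has a prime congruence quotient of type $\mathbf 1$ or $\mathbf 5$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{prop:converse} gives (1)$\Longrightarrow$(2). Assume (2), and let $\mathbf F$ be finite with a reduct $\mathbf F_0\in\mathcal W$. Then $\V(\mathbf F_0)$ satisfies a nontrivial congruence identity. So does $\V(\mathbf F)$, since the congruence lattice of an algebra is a sublattice of that of any reduct. Now Theorem~\ref{thm:main} applies.
\end{proof}

\section{Examples}\label{sec:examples}

Our first example shows that Theorem~\ref{thm:main} goes beyond both affine boundedness and FDSC, even for Lie rings.

\begin{exmpl}\label{ex:lie}
Let $\mathbf F$ be the four-element Lie ring with $\F_2$-basis $u,v$ and $[u,v]=u$. By Theorem~\ref{thm:main}, $\V(\mathbf F)$ is standard. For $k\ge1$ let $E_k\defeq\F_2^k$, and let $\mathbf L_k\le\mathbf F^{E_k}$ consist of all $gu+\ell v$, where $g\colon E_k\to\F_2$ is arbitrary and $\ell$ is linear.

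If $f$ is a composite of fewer than $k$ translations, then $f(u)-f(0)=gu$, where $g$ is a product of fewer than $k$ linear forms. So $f(u)-f(0)$ lies in the subgroup $\{gu\mid\sum_{x\in E_k}g(x)=0\}$. With $k$ translations one can obtain $g(x)=x_1\cdots x_k$, which has sum $1$. Hence no fixed number of translations determines the syntactic congruences of all $\mathbf L_k$. Thus $\V(\mathbf F)$ does not have FDSC, and the profinite algebra $\prod_k\mathbf L_k$ is not affinely bounded.
\end{exmpl}

The next two examples concern the finiteness hypotheses of Theorem~\ref{thm:main}. Both have an abelian group operation, so they lie in congruence permutable varieties. Let $Y\defeq\prod_{k\ge1}E_k$, with the product topology.

\begin{exmpl}
The finite signature cannot be replaced by a compact one. Let $\mathbf F$ be the group $\F_2^2$ with the further operations
\[
\omega_n((a_1,b_1),\dots,(a_n,b_n))\defeq(0,a_1\cdots a_n)\qquad(n\ge1).
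\]
Let $I$ be the disjoint union of the $E_k$. For $y\in Y$ and $x\in E_k$ put $\ell_y(x)\defeq y_k\cdot x$, the standard scalar product. Consider the pairs $(\ell_y,g)\in F^I$ such that $\sum_{x\in E_k}g(x)=0$ for almost all $k$. They form a subalgebra, because a product of $n$ linear forms sums to zero over $E_k$ for $k>n$. The map $(\ell_y,g)\mapsto(y,\sum_k\sum_{x\in E_k}g(x))$ makes $Y\times\F_2$ a quotient of this subalgebra. On this quotient $\omega_n$ depends only on the components in $E_1,\dots,E_n$. So we obtain a Stone topological algebra in $\V(\mathbf F)$.

Let $e_1,\dots,e_k\in Y$ be the standard basis of $E_k$. Then $\omega_k((e_1,0),\dots,(e_k,0))=(0,1)$. Any open congruence relates $(e_1,0)$ to $(0,0)$ once $k$ is large, and so it relates $(0,1)$ to $(0,0)$. The algebra is therefore not profinite.
\end{exmpl}

\begin{exmpl}\label{ex:exterior}
The finitely generated variety cannot be replaced by a locally finite one. Let $W\defeq\bigoplus_{k\ge1}\bigoplus_{0\le j<k}\bigwedge^jE_k$. For $w\in\bigwedge^jE_k$ and $y\in Y$ put $wy\defeq w\wedge y_k$, identifying $\bigwedge^kE_k$ with $\bigwedge^0E_{k+1}$. Give the dual space $W^*$ the topology of pointwise convergence, and put $(y\mu)(w)\defeq\mu(wy)$ for $\mu\in W^*$. With the product $(\mu,y)(\mu',y')\defeq(y'\mu,0)$, the group $W^*\times Y$ becomes a non-associative Stone topological ring $\mathbf A$.

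Consider a product of operators from an $r$-dimensional subspace of $Y$. Without vanishing, it can take at most $r$ steps in any one $\bigwedge E_k$, and it can pass through the whole of $\bigwedge E_k$ only if $k\le r$. So it is zero if its length exceeds $2r+r(r+1)/2$. The $r$-generated subrings of $\mathbf A$ thus have bounded size, and $\V(\mathbf A)$ is locally finite.

An open ideal contains some $(\mu,0)$ with $\mu\ne0$. The element $1\in\bigwedge^0E_1$ generates $W$ under the action of $Y$, so the ideal also contains some $(\mu',0)$ with $\mu'(1)\ne0$. Hence the neighbourhood $\{(\mu,y)\mid\mu(1)=0\}$ of zero contains no open ideal, and $\mathbf A$ is not profinite.
\end{exmpl}

By Remark~\ref{rem:weak}(2), Example~\ref{ex:exterior} also shows that condition (iii) cannot be dropped from Definition~\ref{def:weak}. Neither can condition (ii), since the non-profinite algebras with one unary operation in \cite[Section~6]{SZ17} have commutative translation monoids.

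\section{Applications}\label{sec:applications}

We first list some familiar classes covered by Theorem~\ref{thm:main}. A locally finite variety omits the types $\mathbf 1$ and $\mathbf 5$ if it is congruence modular, congruence $k$-permutable for some $k$, or congruence join semidistributive \cite[Chapters~8 and~9]{HM88}.

\begin{cor}
A finitely generated variety of finite signature is standard if it has any of these three properties. In particular, this holds for the variety generated by a finite quasigroup, loop, group or non-associative ring with finitely many arbitrary further operations.
\end{cor}

In particular, finitely generated congruence permutable varieties of finite signature are standard even when they lack FDSC, as happens in \cite{DJMM08} and in Example~\ref{ex:lie}. So FDSC is not necessary for a finitely generated variety to be standard.

\begin{cor}
An idempotent Mal'cev condition implies standardness for all finitely generated varieties of finite signature if and only if it fails in the variety of semilattices.
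\end{cor}

\begin{proof}
If the condition fails in semilattices, then every finitely generated variety satisfying it has a nontrivial congruence identity, and Theorem~\ref{thm:main} applies. Otherwise, apply Proposition~\ref{prop:converse} to the two-element semilattice. The resulting finite algebra has a semilattice reduct, so its variety satisfies the condition without being standard.
\end{proof}

Finally, the dichotomy of \cite[Corollary~5.3]{SZ17} holds in our setting without affine boundedness. A compact Hausdorff algebra is \emph{simple} if its only closed congruences are the two trivial ones.

\begin{cor}
Let $\mathbf F$ be as in Theorem~\ref{thm:main}. Every simple compact Hausdorff topological algebra in $\V(\mathbf F)$ is connected or finite.
\end{cor}

\begin{proof}
The connected components form a closed congruence \cite[Section~5]{SZ17}. A simple algebra that is not connected is therefore a Stone space, and it is profinite by Theorem~\ref{thm:main}. It then has a proper open congruence. By simplicity this is the equality relation, so the algebra is finite.
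\end{proof}

\end{document}
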